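\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
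\newtheorem*{q*}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson transforms at singular parameters]{On the Poisson transform of a split symmetric space at singular parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a semisimple symmetric space with a split Cartan subspace. By the work of Oshima and Sekiguchi, the joint eigenfunctions of its invariant differential operators are Poisson integrals when the eigenvalue is generic. Here we treat all eigenvalues. We prove that the parameters at which no regularization of the Poisson transform is bijective form a union of root hyperplanes, determined by the rank one subspaces of $G/H$. We list these hyperplanes for all the spaces $G/K_\epsilon$ of Oshima--Sekiguchi, and whenever the restricted root system is reduced. We also show that every joint eigenspace has the composition factors of an explicit principal series, which gives a criterion for its irreducibility.
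\end{abstract}

\maketitle

Let $X=G/H$ be a semisimple symmetric space. Two basic problems about the joint eigenspaces of its invariant differential operators go back to Helgason: to represent the eigenfunctions as integrals over a boundary, and to decide when $G$ acts irreducibly on an eigenspace. When $X$ is Riemannian, both have exact answers in terms of a product $e(\lambda)$ of inverse gamma functions. The Poisson transform of parameter $\lambda$ is bijective if and only if $e(\lambda)\neq0$, and the eigenspace is irreducible if and only if $e(\lambda)e(-\lambda)\neq 0$ (\cite{He}, \cite{Ko}, \cite{K+}). When $H$ is not compact there are several Poisson kernels, one for each open orbit, and they have poles. Oshima and Sekiguchi proved in \cite{OS1} that the Poisson transform of the spaces $G/K_\epsilon$ is bijective under a non-integrality hypothesis on $\lambda$, and \cite{Os} treats generic parameters on more general spaces. The remaining parameters include those of the discrete series and of the finite dimensional spherical representations. To our knowledge they have been completely analyzed, outside the Riemannian case, only in rank one (see \cite{Se} and \cite{Sc}).

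We study them in any rank, for spaces with a split Cartan subspace. Poles can cancel in a combination of kernels, as they do for $p$-adic $\SL_2$ in \cite[Section 8]{LM}, so we allow regularization by a meromorphic matrix. The main observation is that a bijective regularization exists exactly when multiplication by functions on the boundary, transported to eigenfunctions, has no pole. This makes the problem one of codimension one, which can be reduced to rank one, much as the determinants of \cite{Ko} are. The answer is fully explicit unless $X$ has a rank one subspace from one of three families listed in Remark \ref{rem scope}. These do not occur in $G/K_\epsilon$. For example, on $\SL_n(\BR)/\mathrm{SO}(p,n-p)$ with $0<p<n$, a bijective regularization exists if and only if no difference $\lambda_i-\lambda_j$ is an odd integer.

Section \ref{sec prelim} collects the structure theory that we need, and Section \ref{sec problem} formulates the problem and states the theorems. In Section \ref{sec generic} we record some properties of generic induced representations. In Section \ref{sec bundle} we show that the eigenspaces form a vector bundle and deduce the irreducibility criterion. The criterion for bijectivity is proved in Section \ref{sec criterion}, and is used in Section \ref{sec reduction} to reduce to rank one. Section \ref{sec hyp} contains the computation for hyperbolic spaces. Lastly, Section \ref{sec examples} spells out the results for $G/K_\epsilon$ and for split groups.

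\tableofcontents

\section{Split symmetric spaces}\label{sec prelim}

We write $\BN=\{0,1,2,\dots\}$. Let $G$ be a connected linear semisimple Lie group, $\sigma$ an involution of $G$, and $H$ an open subgroup of $G^\sigma$. We set $X=G/H$ and $o=eH$. Let $\theta$ be a Cartan involution commuting with $\sigma$, let $K=G^\theta$, and let
\[\fg=\fk\oplus\fp=\fh\oplus\fq\]
be the eigenspace decompositions for $\theta$ and $\sigma$. Fix a maximal abelian subspace $\fa$ of $\fp\cap\fq$.

\begin{df}
We call $X$ split if $\fa$ is maximal abelian in $\fq$.
\end{df}

From now on $X$ is split. The roots of $\fa$ in $\fg$ form a root system $\Sigma$, with Weyl group $W=N_K(\fa)/Z_K(\fa)$. We fix a positive system $\Sigma^+$, with associated parabolic subgroup $P=MAN$ and half sum $\rho$. Here $A=\exp\fa$, $MA=Z_G(\fa)$, and the Lie algebra of $M$ is orthogonal to $\fa$. As $X$ is split, the identity component $M^0$ lies in $H$. Hence
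\[Y:=N_K(\fa)\cdot o\]
is a finite set, on which $M=(K\cap M)M^0$ acts through $M/M^0$. We denote by $\mathbb{D}(X)$ the algebra of $G$-invariant differential operators on $X$. For the following we refer to \cite{Ro} and \cite{Ba}.

\begin{fct}\label{fact open}
The map $(n,a,y)\mapsto nay$ is a diffeomorphism from $N\times A\times Y$ onto a dense open subset of $X$. There is an isomorphism $\gamma:\mathbb{D}(X)\to S(\fa_\BC)^W$, independent of $\Sigma^+$, such that the function $nay\mapsto a^{\lambda+\rho}$ has eigenvalue $\gamma(D)(\lambda)$ under $D$.
\end{fct}

For $\beta\in\Sigma$, let $m_\beta^\pm$ be the dimension of the $\pm1$-eigenspace of $\sigma\theta$ in the root space of $\beta$, and let $m_\beta=m_\beta^++m_\beta^-$. For $\lambda\in\fa_\BC^*$ we set
\[\lambda_\beta=\langle\lambda,\beta\rangle/\langle\beta,\beta\rangle.\]
A \emph{root hyperplane} is a set $\{\lambda:\lambda_\beta=z\}$ with $z\in\BC$. If $\beta$ is indivisible, let $G_\beta$ be the connected subgroup generated by the root subgroups of $\pm\beta$ and $\pm2\beta$. Then
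\[X_\beta:=G_\beta\cdot o\]
is a split symmetric space of rank one. We identify its parameter space with $\BC$ through $\lambda\mapsto\lambda_\beta$.

For a simple root $\alpha$, let $Q=LU$ be the parabolic subgroup containing $P$ with $L=Z_G(\ker\alpha)$. Then $L=MG_\alpha\times A_Q$, where $A_Q=\exp(\ker\alpha)$. We set $X^\alpha=G_\alpha\cdot Y$.

\begin{lem}\label{lm partial}
The map $U\times A_Q\times X^\alpha\to X$ is an open embedding. The components of $X^\alpha$ are the spaces $v\cdot X_{v^{-1}\alpha}$ for $v\in N_K(\fa)$. The analogue of $Y$ for such a component is its intersection with $Y$.
\end{lem}
\begin{proof}
The second assertion is clear. By Fact \ref{fact open} in rank one, the subset $N_{K\cap G_\alpha}(\fa)y$ of $Y$ meets every open $(N\cap L)A$-orbit in $Ly$. Distinct points of $Y$ lie in distinct open $NA$-orbits, so this subset is $Y\cap G_\alpha y$. The involution attached to $y$ sends $Q$ to its opposite, so the stabilizer of $y$ in $Q$ lies in $L$, and in fact in $MG_\alpha$. Finally suppose that $y'=uly$ with $y,y'\in Y$, $u\in U$ and $l\in L$. Then the $(N\cap L)A$-orbit of $ly$ is open in $Ly$. It therefore contains a point of $Y$, which must be $y'$. Thus distinct $L$-orbits in $L\cdot Y$ lie in distinct $Q$-orbits.
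\end{proof}

\section{The Poisson transform and its regularizations}\label{sec problem}

For $\lambda\in\fa_\BC^*$, let $E_\lambda$ be the $(\fg,K)$-module of $K$-finite functions $f\in C^\infty(X)$ such that $Df=\gamma(D)(\lambda)f$ for all $D\in\mathbb{D}(X)$. These functions are real analytic, by elliptic regularity. Let $I_\lambda$ be the module of smooth left $K$-finite functions $\varphi$ on $G\times Y$ such that
\[\varphi(gman,y)=a^{\lambda-\rho}\varphi(g,my).\]
In terms of normalized induction, $I_\lambda=\Ind_P^G(\BC[Y]\otimes e^{-\lambda})$. By restriction to $K$ we realize all the $I_\lambda$ on one space $I$. The finite dimensional algebra
\[\fc=\End_M(\BC[Y])\]
acts on $I$ and commutes with $(\fg,K)$.

Put $\tilde\varphi(g,nay)=a^{\lambda+\rho}\varphi(g,y)$, and extend $\tilde\varphi(g,\cdot)$ by zero to $X$. The \emph{Poisson transform} of $\varphi$ is
\begin{equation}\label{eq poisson}
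\CP_\lambda\varphi(x)=\int_K\tilde\varphi(k,k^{-1}x)\,dk.
\end{equation}
The integrand is right $K\cap M$-invariant, and it is continuous when $\mathrm{Re}\,\lambda$ is sufficiently antidominant. By \cite{Ol} and \cite{Ba} (see also \cite{OS1}), the linear form $\varphi\mapsto\CP_\lambda\varphi(o)$ extends to a meromorphic family of distributions on $\fa_\BC^*$. Hence $\CP_\lambda\varphi$ is meromorphic with values in $C^\infty(X)$, and away from its poles $\CP_\lambda$ is a $(\fg,K)$-map from $I_\lambda$ to $E_\lambda$.

\begin{df}
Let $R$ be the germ at $\lambda_0$ of a meromorphic $\fc$-valued function, such that $\CP_\lambda R(\lambda)\varphi$ is holomorphic at $\lambda_0$ for all $\varphi\in I$. We call the value $I_{\lambda_0}\to E_{\lambda_0}$ of $\CP_\lambda R(\lambda)$ a regularization of the Poisson transform at $\lambda_0$. We say that $\lambda_0$ is exceptional if no regularization at $\lambda_0$ is bijective, and we denote by $\CS(X)$ the set of exceptional parameters.
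\end{df}

\begin{q*}
What is $\CS(X)$? For which $\lambda$ is $E_\lambda$ irreducible?
\end{q*}

The next two theorems concern the first question.

\begin{thm}\label{thm reduction}
Let $X$ be split. Then $\lambda\in\CS(X)$ if and only if there are an indivisible root $\alpha\in\Sigma^+$ and a root $\beta\in W\alpha$ such that $\lambda_\alpha\in\CS(X_\beta)$.
\end{thm}

\begin{thm}\label{thm explicit}
Let $\beta$ be an indivisible root with $m_{2\beta}^-=0$. Set
\[\rho_\beta=\tfrac12m_\beta+m_{2\beta},\qquad\delta_\beta=\tfrac12(m_\beta^+-m_\beta^-)+1,\qquad n_\beta=|Y\cap X_\beta|.\]
Then $z\in\CS(X_\beta)$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $z+\rho_\beta\in-\frac{2}{n_\beta}\BN$;
\item $m_\beta^+>0$ and $z+\delta_\beta\in-\frac{2}{n_\beta}\BN$;
\item $m_\beta^->0$ and $z+\delta_\beta\in\frac{2}{n_\beta}(\BN+1)$.
\end{enumerate}
\end{thm}

When $H=K$ we recover the zero set of $e(\lambda)$. For the second question we have the following.

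\begin{thm}\label{thm irr}
Let $X$ be split. For every $\lambda\in\fa_\BC^*$, the modules $E_\lambda$ and $I_\lambda$ have the same composition factors, with the same multiplicities. In particular, the eigenspace of parameter $\lambda$ in $C^\infty(X)$ is irreducible if and only if $|Y|=1$ and $\Ind_P^G(1\otimes e^{-\lambda})$ is irreducible.
\end{thm}

\begin{rem}\label{rem scope}
The condition $m_{2\beta}^-=0$ holds for all $\beta$ if $\Sigma$ is reduced or if $H=K_\epsilon$. By the classification in \cite{OS2}, it fails only when $X_\beta$ is locally isomorphic to $\SL_n(\BR)/\mathrm{GL}_{n-1}(\BR)$ or $\mathrm{Sp}_{2n}(\BR)/(\mathrm{Sp}_2(\BR)\times\mathrm{Sp}_{2n-2}(\BR))$ with $n\geq3$, or to $F_{4(4)}/\mathrm{Spin}(4,5)$. Theorems \ref{thm reduction} and \ref{thm irr} include these cases, but we do not compute $\CS(X_\beta)$ for them. We do not treat spaces which are not split.
\end{rem}

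In what follows, $\tau$ denotes a finite set of $K$-types, and $V(\tau)$ the corresponding part of a $K$-module $V$. Holomorphy and meromorphy of a family of operators are always meant on each such part.

\section{Generic induced representations}\label{sec generic}

Let $Q=LU$ be as in Lemma \ref{lm partial}, or let $Q=P$ with $L=MA$ and $A_Q=A$. Let $\eta$ be a rational weight of $A_Q$ whose inner product with every root in $U$ is positive. We view $e^\eta$ as a character of $L$.

\begin{lem}\label{lm sub}
Let $V$ be a Harish-Chandra module of $L$ on which $A_Q$ acts by a character, and let $V_t=\Ind_Q^G(V\otimes e^{t\eta})$. For all large real $t$ outside a countable set, the following hold.
\begin{enumerate}
\item The standard intertwining operator $J_tf(g)=\int_{\bar U}f(g\bar u)\,d\bar u$ on $V_t$ is bijective.
\item Every nonzero submodule of $V_t$ contains $\Ind_Q^G(V'\otimes e^{t\eta})$ for some nonzero submodule $V'$ of $V$.
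\end{enumerate}
\end{lem}
\begin{proof}
For $\mathrm{Re}\,t$ large, $J_t$ converges absolutely, is holomorphic in $t$, and satisfies Langlands' limit formula (\cite[10.1 and 10.5]{Wa}). This formula says that if $f\in V_t$ and $h$ is in the contragredient induced module, then $\langle a\cdot f,h\rangle$, multiplied by a suitable character of $A_Q$, tends to $\langle J_tf(e),h(e)\rangle$ as $a$ tends to infinity along a regular positive ray.

We have $J_tf(k)=\int_{\bar U}e^{-tr(\bar u)}f_0(k\bar u)\,d\bar u$. Here $f_0\in V_0$ agrees with $f$ on $K$, and $r(\bar u)$ is the value of $\eta$ on the logarithm of the $A_Q$-component of $\bar u$. The function $r$ is proper and nonnegative, and vanishes only at $e$. Hence $J_t/\int_{\bar U}e^{-tr}$ tends to the identity on each $K$-type as $t\to+\infty$. So none of the countably many determinants of $J_t$ vanishes identically, which gives (1).

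Suppose that $J_t$ is bijective, and let $V''\neq0$ be a submodule of $V_t$. Then $V'=\{J_tf(e):f\in V''\}$ is a nonzero submodule of $V$. If $h$ annihilates $V''$, the limit formula for the $K$-translates of $h$ shows that $h(k)$ annihilates $V'$ for all $k\in K$. So $h$ annihilates the module induced from $V'$, and (2) follows.
\end{proof}

\begin{cor}\label{cor inj}
There are parameters $\lambda$ at which $\CP_\lambda$ is holomorphic and injective.
\end{cor}
\begin{proof}
Take $Q=P$ and $\lambda=-t\eta$, with $t$ as in Lemma \ref{lm sub} and so large that the integrand of \eqref{eq poisson} is continuous. A nonzero kernel would contain a nonzero induced submodule, and such a submodule is stable under multiplication by the $K$-finite functions on $K/K\cap M$. For $\varphi$ in it, the integrand of \eqref{eq poisson} is orthogonal to all these functions, so it vanishes. Taking $x=ky$ gives $\varphi(k,y)=0$, a contradiction.
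\end{proof}

\begin{lem}\label{lm schur}
For $\lambda$ outside a countable union of root hyperplanes, the modules $\Ind_P^G(\chi\otimes e^{-\lambda})$, for $\chi$ an irreducible representation of $M/M^0$, are irreducible and pairwise inequivalent. Consequently, any meromorphic family of $(\fg,K)$-endomorphisms of $I_\lambda$ is given by a meromorphic $\fc$-valued function.
\end{lem}
\begin{proof}
Parabolic induction preserves irreducibility when no root of the nilradical is integral for the infinitesimal character (\cite{SV}, see also \cite{Re}). This excludes countably many root hyperplanes.

For inequivalence we use Bruhat's theory \cite{Br}, which applies to $(\fg,K)$-maps by the Casselman--Wallach theorem. Let $\fa_0\supseteq\fa$ be maximal abelian in $\fp$, and let $w$ be in its Weyl group. The double coset $PwP$ can carry an intertwining distribution only if $\lambda-w\lambda$ lies in a fixed countable set. If $PwP\neq P$, then $w$ fixes no regular element of $\fa$. Each fibre of $\lambda\mapsto\lambda-w\lambda$ in $\fa_\BC^*$ then lies in a root hyperplane. Outside countably many root hyperplanes, only the coset $P$ remains. The action of $A$ rules out transversal derivatives along it, so it contributes $\Hom_M(\chi,\chi')$.

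The last assertion follows from Schur's lemma.
\end{proof}

\section{The bundle of eigenfunctions}\label{sec bundle}

\begin{prop}\label{prop bundle}
Let $d=\dim I(\tau)$. There are entire functions $f_1,\dots,f_d$ from $\fa_\BC^*$ to $C^\infty(X)$ whose values at every $\lambda$ form a basis of $E_\lambda(\tau)$. They have moderate growth on $X$, locally uniformly in $\lambda$.
\end{prop}
\begin{proof}
Let $T$ be the space of distributions supported on $K\cdot o$ whose $K$-types are dual to those in $\tau$. It is a $\mathbb{D}(X)$-module by transposition, filtered by transversal order. The normal space of $K\cdot o$ at $o$ is $\fp\cap\fq$, so
\[\mathrm{gr}\,T=(F\otimes S(\fp\cap\fq))^{K\cap H},\]
where $F$ is the corresponding finite dimensional space of functions on $K$. The algebra $\mathrm{gr}\,\mathbb{D}(X)=S(\fa_\BC)^W$ acts through restriction of principal symbols to $\fp\cap\fq$.

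By \cite{KR} applied to $\fg^{\sigma\theta}$, the algebra $S(\fp\cap\fq)$ is free over its $(K\cap H)^0$-invariants. These are the invariants in $S(\fa)$ of a subgroup of $W$, so they are free over $S(\fa)^W$. Thus $\mathrm{gr}\,T$ is a graded direct summand of a free module. It is therefore free, and so is $T$.

Let $W_H$ be the image of $N_{K\cap H}(\fa)$ in $W$. Restriction to $\fa$ embeds $\mathrm{gr}\,T$ in $(F^{K\cap H\cap M}\otimes S(\fa))^{W_H}$, so
\[\mathrm{rank}\,T\leq[W:W_H]\dim F^{K\cap H\cap M}=d.\]
The equality holds because $K\cap M$ has $[W:W_H]$ orbits on $Y$, with stabilizers $K$-conjugate to $K\cap H\cap M$.

By analyticity, an element of $E_\lambda(\tau)$ is determined by its pairings with $T$, hence by its pairings with a basis $t_1,t_2,\dots$ of $T$. Therefore $\dim E_\lambda(\tau)\leq\mathrm{rank}\,T$ for all $\lambda$. By Corollary \ref{cor inj}, the rank equals $d$, and there are meromorphic combinations $f_i(\lambda)$ of Poisson integrals with $\langle f_i(\lambda),t_j\rangle=\delta_{ij}$. For every $t\in T$, the function $\langle f_i(\lambda),t\rangle$ is then a polynomial.

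Write locally $f_i=g/s$, with $g$ and the scalar function $s$ holomorphic and without common factor. If $s$ were not a unit, there would be a $\lambda$ with $s(\lambda)=0$ and $g(\lambda)\neq0$. Then $g(\lambda)$ would be a nonzero element of $E_\lambda(\tau)$ orthogonal to $T$, which is impossible. So the $f_i$ are entire, and their values form a basis everywhere.

Finally, once denominators are cleared, Poisson integrals have locally uniform moderate growth, because the distributions defining them have locally bounded order. The same follows for the $f_i$ by the maximum principle.
\end{proof}

Thus the spaces $E_\lambda(\tau)$ form a holomorphic vector bundle. The map $\CP_\lambda$ is a meromorphic isomorphism onto it, with a meromorphic inverse.

\begin{proof}[Proof of Theorem \ref{thm irr}]
For $u\in U(\fg)$ and $k\in K$, the traces of the compressions of $ku$ to $E_\lambda(\tau)$ and to $I_\lambda(\tau)$ are entire in $\lambda$. They agree generically, hence everywhere. Both modules are admissible with an infinitesimal character, so they have finite length, and these traces determine their composition factors. If $I_\lambda$ is irreducible, then so is the permutation module $\BC[Y]$, which forces $|Y|=1$. Lastly, the full eigenspace is topologically irreducible if and only if $E_\lambda$ is irreducible.
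\end{proof}

Bijectivity extends beyond $K$-finite vectors. We say that a distribution on $X$ has moderate growth if it is continuous on the Schwartz space of the Nash manifold $X$.

\begin{cor}
A bijective regularization at $\lambda$ extends to a topological isomorphism from the distribution vectors of $I_\lambda$ onto the space of eigendistributions of parameter $\lambda$ and moderate growth.
\end{cor}
\begin{proof}
The latter space is the dual of a Hausdorff quotient of the Schwartz space. By Proposition \ref{prop bundle} its $K$-finite part is $E_\lambda$. The quotient is thus an admissible smooth Fr\'echet representation of moderate growth and finite length. By the Casselman--Wallach theorem \cite[Chapter 11]{Wa}, it is determined functorially by its Harish-Chandra module.
\end{proof}

\section{A criterion for bijectivity}\label{sec criterion}

Let $B$ be the algebra of $K$-finite functions on $K/K\cap M$. It acts on $I$ by multiplication, and this action commutes with $\fc$. Fix $\lambda_0$. Let $\CO$ be the ring of germs of holomorphic functions at $\lambda_0$, and $\CM$ its field of fractions. Let $\CE$ be the $\CO$-module of germs of $K$-finite holomorphic families of eigenfunctions, and set
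\[\Lambda=\CP^{-1}(\CE)\subseteq I\otimes\CM.\]
Each $\Lambda(\tau)$ is a free $\CO$-module which spans $I(\tau)\otimes\CM$. By definition, $\lambda_0\notin\CS(X)$ if and only if $\Lambda=R(I\otimes\CO)$ for some $R\in(\fc\otimes\CM)^\times$.

\begin{prop}\label{prop criterion}
The parameter $\lambda_0$ is not exceptional if and only if $\CP_\lambda\psi\CP_\lambda^{-1}$ is holomorphic at $\lambda_0$ for every $\psi\in B$.
\end{prop}
\begin{proof}
The second condition says that $B\Lambda\subseteq\Lambda$. It is necessary because $B$ commutes with $\fc$.

For the converse we use Mackey's imprimitivity theorem in its algebraic form. It states that induction is an equivalence from locally finite $K\cap M$-modules to locally finite $K$-modules with a compatible action of $B$. If $B\Lambda\subseteq\Lambda$, we get $\Lambda=\Ind_{K\cap M}^K\Lambda_0$ for an $M$-stable $\CO$-submodule $\Lambda_0$ of $\BC[Y]\otimes\CM$. Hence
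\[\Lambda(\tau)=\bigoplus_\chi(\Ind_{K\cap M}^K\chi)(\tau)\otimes\Hom_M(\chi,\Lambda_0).\]
Taking $\tau$ large, we see that $\Hom_M(\chi,\Lambda_0)$ is a direct summand of a free module of finite rank over the local ring $\CO$, so it is free. It also spans $\Hom_M(\chi,\BC[Y])\otimes\CM$. Choosing a basis for each $\chi$, we obtain $R$ such that $\Lambda_0=R(\BC[Y]\otimes\CO)$.
\end{proof}

\begin{rem}\label{rem disconnected}
This proof uses no connectedness assumption. It therefore applies to the group $MG_\alpha$ acting on $X^\alpha$, with the same algebra $\fc$. The Poisson transform $\CP^\alpha_z$ of $X^\alpha$ is the direct sum of those of its components. By the criterion and Lemma \ref{lm partial}, its exceptional set is $\bigcup_{\beta\in W\alpha}\CS(X_\beta)$.
\end{rem}

\begin{cor}\label{cor hyperplanes}
The set $\CS(X)$ is a countable union of root hyperplanes.
\end{cor}
\begin{proof}
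By Proposition \ref{prop criterion}, it is the union of the polar sets of countably many meromorphic functions. So it is a countable union of irreducible hypersurfaces. By Baire's theorem, it suffices to show that it lies in the union of the root hyperplanes of Lemma \ref{lm schur}.

Let $\lambda_0$ be outside them. The compressions to $I(\tau)$ of the operators coming from $U(\fg)$ and $K$ generate an $\CO$-subalgebra of $\End_\fc(I(\tau))\otimes\CO$, which preserves $\Lambda(\tau)$. By Jacobson's density theorem at $\lambda_0$ and Nakayama's lemma, this subalgebra is the whole algebra. In particular it contains the compressions of the elements of $B$. As $\tau$ is arbitrary, $B\Lambda\subseteq\Lambda$.
\end{proof}

\section{Reduction to rank one}\label{sec reduction}

We now have to decide which root hyperplanes lie in $\CS(X)$, and it is enough to test each of them at one sufficiently general point.

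\subsection{Change of positive system}

\begin{lem}\label{lm change}
Let $P'$ correspond to a chamber adjacent to that of $P$ across the wall of an indivisible root $\beta$. If $\lambda_\beta$ lies outside a certain countable set, then $\lambda$ is exceptional for $P$ if and only if it is exceptional for $P'$.
\end{lem}
\begin{proof}
The standard intertwining operator $J:I_\lambda\to I'_\lambda$ is induced from $MG_\beta$. It commutes with $\fc$ and is a meromorphic function of $\lambda_\beta$ alone (\cite{KS}). By Lemma \ref{lm sub}(1) for $G_\beta$, it is holomorphic and bijective for $\lambda_\beta$ outside a countable set. By Lemma \ref{lm schur} we have $\CP'J=\CP C$, with $C$ meromorphic, $\fc$-valued and generically invertible. The lemma follows from the identity $(\CP'R)J=\CP(CR)$.
\end{proof}

\subsection{The partial Poisson transform}

Suppose that $\dim\fa>1$ and that $\alpha$ is simple. We keep the notation of Lemmas \ref{lm partial} and \ref{lm sub}. Let $E^\alpha_z$ be the eigenspace of parameter $z$ on $X^\alpha$, a Harish-Chandra module of $MG_\alpha$. We set
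\[F_\lambda=\Ind_Q^G\big(E^\alpha_{\lambda_\alpha}\otimes e^{-\lambda}|_{A_Q}\big),\]
and view its elements as functions $\Phi$ on $G\times X^\alpha$. By Proposition \ref{prop bundle} for $X^\alpha$ and for $X$, the spaces $F_\lambda(\tau)$ form a vector bundle of the same rank as $E_\lambda(\tau)$. For $u\in U$, $a\in A_Q$ and $x'\in X^\alpha$, put $\tilde\Phi(g,uax')=a^{\lambda+\rho}\Phi(g,x')$. We extend this by zero to $X$, and set
\[\CP^Q_\lambda\Phi(x)=\int_K\tilde\Phi(k,k^{-1}x)\,dk.\]

\begin{lem}\label{lm PQ}
Let $\lambda_0\in\fa_\BC^*$. For all large real $t$ outside a countable set, $\CP^Q_\lambda:F_\lambda\to E_\lambda$ is holomorphic and bijective at $\lambda_0-t\eta$. Moreover, near this point,
\begin{equation}\label{eq stages}
\CP_\lambda=\CP^Q_\lambda\circ\Ind_Q^G(\CP^\alpha_{\lambda_\alpha}).
\end{equation}
\end{lem}
\begin{proof}
Convergence is proved as in \cite{CD}. A power of the function $uax'\mapsto a^{-\eta}$ is the absolute value of a finite dimensional matrix coefficient, whose zero set is the complement of $UA_QX^\alpha$. By the \L ojasiewicz inequality, the norms of $a$ and $x'$ are bounded on compact subsets of $X$ by a multiple of a power of $a^\eta$. Now use the growth statement of Proposition \ref{prop bundle} for $X^\alpha$. It gives a continuous function $t_0$ on $\fa_\BC^*$ such that the integrand is locally bounded for $\lambda$ in the connected open set
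\[\Omega=\{\mu-t\eta:\ t>t_0(\mu)\}.\]
On $\Omega$, the function $\CP^Q_\lambda\Phi(x)$ is therefore holomorphic for each $x$.

Identity \eqref{eq stages} holds by Fubini's theorem when $\mathrm{Re}\,\lambda$ is sufficiently antidominant, hence on all of $\Omega$. So $\CP^Q_\lambda\Phi$ is a meromorphic section of the bundle of eigenfunctions, with holomorphic point values. It is therefore holomorphic, and $\CP_\lambda^Q$ is a $(\fg,K)$-map.

Take $\lambda=\lambda_0-t\eta\in\Omega$ with $t$ as in Lemma \ref{lm sub}. A nonzero kernel of $\CP_\lambda^Q$ would contain a nonzero induced submodule, which is stable under multiplication by the $K$-finite functions on $K/K\cap L$. For $\Phi$ in it, the integrand vanishes almost everywhere, for every $x$. When $x=k_0x'$ with $x'\in X^\alpha$, the integrand is continuous at $k_0$, with value $\Phi(k_0,x')$. Hence $\Phi=0$, a contradiction. So $\CP^Q_\lambda$ is injective, and it is bijective by equality of ranks.
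\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reduction}]
In rank one the statement is tautological, so we suppose that $\dim\fa>1$. Let $\alpha\in\Sigma^+$ be indivisible, and let $Z=\{\lambda:\lambda_\alpha=z\}$. By Corollary \ref{cor hyperplanes} and Remark \ref{rem disconnected}, we must show that $Z\subseteq\CS(X)$ if and only if $z$ is exceptional for $X^\alpha$.

We can reach a chamber for which $\alpha$ is simple without crossing the wall of $\alpha$. By Lemma \ref{lm change} and Corollary \ref{cor hyperplanes}, this does not affect whether $Z\subseteq\CS(X)$. So we assume that $\alpha$ is simple. Choose $\lambda_0\in Z$ lying on no root hyperplane of $\CS(X)$ other than possibly $Z$. Then choose $t$ as in Lemma \ref{lm PQ}, so that $\lambda_1=\lambda_0-t\eta\in Z$ has the same property. Thus $Z\subseteq\CS(X)$ if and only if $\lambda_1\in\CS(X)$.

Every $K\cap L$-type occurs in some $K$-type. So by \eqref{eq stages}, $\CP_\lambda R(\lambda)$ is holomorphic and bijective at $\lambda_1$ if and only if $\CP^\alpha_{\lambda_\alpha}R(\lambda)$ is. If $z$ is not exceptional for $X^\alpha$, there is such an $R$, depending only on $\lambda_\alpha$. Conversely, if there is such an $R$, then all the operators $\CP^\alpha\psi(\CP^\alpha)^{-1}$ are holomorphic at $z$. Hence $z$ is not exceptional, by Remark \ref{rem disconnected}.
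\end{proof}

\section{Hyperbolic spaces}\label{sec hyp}

In this section we prove Theorem \ref{thm explicit}. We take $X=X_\beta$, and drop the index $\beta$ from $m^\pm_\beta$, $\rho_\beta$, $\delta_\beta$ and $n_\beta$. We set
\[d=m_{2\beta}+1,\qquad p=m^++d,\qquad q=m^-+d,\]
so that $\rho=\frac{p+q}{2}-1$ and $\delta=\rho+2-q$.

By \cite{OS2}, $X$ is a finite cover of a projective hyperbolic space over the real division algebra of dimension $d$. That space is simply connected unless $d=1$ and $q\geq2$, and its fundamental group is then $\BZ$ for $q=2$ and $\BZ/2$ for $q\geq3$. It has only one open $NA$-orbit. So the deck group is cyclic of order $n$, and acts simply transitively on $Y$. Let $\kappa$ run through $\frac2n\BZ\cap[0,2)$, and let $I^\kappa$ be the subspace of $I$ on which the generator of the deck group acts by $e^{i\pi\kappa}$. Each $I^\kappa$ is induced from a character of $K\cap M$.

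We recall the separation of variables from \cite{Fa} and \cite{Sc}. Write $a_t\in A$ for the element with $a_t^\beta=e^t$. In the coordinates $ka_ty$, the radial part of the Laplacian is
\[\partial_t^2+\big((p-1)\coth t+(q-1)\tanh t\big)\partial_t-\frac{j(j+p-2)}{\sinh^2t}+\frac{l(l+q-2)}{\cosh^2t}.\]
Here $j$ and $l$ are the degrees of spherical harmonics on $S^{p-1}$ and $S^{q-1}$, and they index a decomposition $I=\bigoplus I_{j,l}$ into $K$-stable subspaces. The pairs which occur in $I^\kappa$ are those with $j+l\in\kappa+2\BZ$ which satisfy the following conditions.
\begin{enumerate}[(a)]
\item If $(d,q)\neq(1,2)$, then $j,l\in\BN$. If $m^+=0$, we require $j\leq1$ when $d=1$, and $j\leq l$ when $d>1$. If $m^-=0$, we require the same with $j$ and $l$ exchanged.
\item If $(d,q)=(1,2)$, then $j\in\BN$, with $j\leq1$ if $p=1$, and $l\in\BR$. In this case $X$ is a quotient of $\BR^p\times\BR$ by a power of $(x,s)\mapsto(-x,s+\pi)$, and $l$ refers to the function $e^{ils}$.
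\end{enumerate}
The solution of eigenvalue $z^2-\rho^2$ which is regular at $t=0$ is
\[\phi_{j,l}(z,t)=\sinh^jt\,\cosh^lt\ {}_2F_1\Big(\tfrac{\rho+j+l+z}{2},\tfrac{\rho+j+l-z}{2};j+\tfrac p2;-\sinh^2t\Big).\]
The functions $ka_ty\mapsto\phi_{j,l}(z,t)\varphi(k,y)$, for $\varphi$ in bases of the $I_{j,l}$, form a holomorphic frame of the bundle $E_z$.

For $\mathrm{Re}\,z>0$, the boundary value $b_zf(g,y)=\lim_{t\to\infty}e^{(\rho-z)t}f(ga_ty)$ defines a $(\fg,K)$-map $b_z:E_z\to I_z$. By Gauss's formula, in the above frame it acts on $I_{j,l}$ by the scalar
\begin{equation}\label{eq c}
c_{j,l}(z)=\frac{2^{\rho-z}\,\Gamma(j+\frac p2)\,\Gamma(z)}{\Gamma\big(\frac{z+\rho+j+l}{2}\big)\,\Gamma\big(\frac{z+\delta+j-l}{2}\big)}.
\end{equation}
By Lemma \ref{lm schur}, $b_z\CP_z$ is $\fc$-valued. So by Proposition \ref{prop criterion}, the point $z$ is not exceptional if and only if $\bigoplus c_{j,l}\,I_{j,l}\otimes\CO$ is stable under $B$. As $I^\kappa$ is induced from a character, imprimitivity shows that this happens if and only if, for each $\kappa$, the order of $c_{j,l}$ at $z$ is the same for all pairs occurring in $I^\kappa$.

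Let $e_1(j,l)$ and $e_2(j,l)$, both in $\{0,1\}$, be the orders of the poles at $z$ of the two factors in the denominator of \eqref{eq c}. It remains to decide when $e_1+e_2$ is constant on $I^\kappa$.

\subsection*{Case (a)} Here $\kappa\in\{0,1\}$. We first claim that $e_1+e_2$ is constant only if both terms are. If $m^+>0$, both terms vanish at $(j,0)$ for large $j$, which proves the claim. If $m^+=0$, then $q\geq2$ and $j-l\leq\kappa$. If moreover $e_1$ is not constant, then
\[z+\delta+j-l\leq z+\rho+\kappa\leq0\]
for all pairs. So $e_2$ is constant and $e_1+e_2$ is not, which proves the claim in this case too.

The sum $j+l$ runs through $\kappa+2\BN$. Hence $e_1$ is nonconstant if and only if $z+\rho\in-\kappa-2\BN$. For $e_2$ there are three possibilities.
\begin{itemize}
\item If $m^+m^->0$, then $j-l$ runs through $\kappa+2\BZ$. So $e_2$ is nonconstant if and only if $z+\delta\in\kappa+2\BZ$.
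\item If $m^-=0$, then $n=1$ and $j-l$ runs through $2\BN$. So $e_2$ is nonconstant if and only if $z+\delta\in-2\BN$.
\item If $m^+=0$, then $j-l$ runs through $\kappa-2\BN$. So $e_2$ is nonconstant if and only if $z+\delta\in2-\kappa+2\BN$.
\end{itemize}
The union over $\kappa$ is the set described in Theorem \ref{thm explicit}.

\subsection*{Case (b)} Here $\delta=\rho$ and $m^-=1$, so we have to prove that $\CS(X)=-\rho+\frac2n\BZ$. Outside this set $e_1=e_2=0$. If $z$ is in it, choose $\kappa$ with $z+\rho+\kappa\in2\BZ$. On $I^\kappa$ we then have $e_1+e_2=1$ for $j=0$ and $l$ very negative. If $\kappa\notin\BZ$, then $e_1+e_2=0$ for $j=0$ and $l$ large. If $\kappa\in\BZ$, then $e_1=e_2$ at $(j,l)=(\kappa,0)$. In both cases $e_1+e_2$ is not constant. This ends the proof of Theorem \ref{thm explicit}.\qed

\section{Examples}\label{sec examples}

\subsection{The spaces $G/K_\epsilon$}

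Suppose that $\fa$ is maximal abelian in $\fp$, and let $\epsilon:\BZ\Sigma\to\{\pm1\}$ be a character. As in \cite{OS1}, let $\sigma$ be $\epsilon(\beta)\theta$ on the root space of $\beta$, and $\theta$ on the centralizer of $\fa$. Let $H=K_\epsilon:=M(G^\sigma)^0$. Then $Y=W/W_\epsilon$, where $W_\epsilon$ is the Weyl group of the root system $\{\beta:\epsilon(\beta)=1\}$. So $I_\lambda$ is a sum of $[W:W_\epsilon]$ copies of the spherical principal series. For an indivisible root $\beta$ we set
\[S_\beta=\begin{cases}
(-\rho_\beta-2\BN)\cup(-\frac12m_\beta-1-2\BN)&\text{if }\epsilon(\beta)=1,\\[2pt]
(-\rho_\beta-2\BN)\cup(\frac12m_\beta+1+2\BN)&\text{if }\epsilon(\beta)=-1\text{ and }2\beta\in\Sigma,\\[2pt]
\pm(\frac12m_\beta+\BN)&\text{if }\epsilon(\beta)=-1\text{ and }2\beta\notin\Sigma.
\end{cases}\]

\begin{thm}
Let $X=G/K_\epsilon$, and let $\alpha$ run through the indivisible positive roots.
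\begin{enumerate}
\item The Poisson transform has a bijective regularization at $\lambda$ if and only if $\lambda_\alpha\notin S_\beta$ for all $\alpha$ and all $\beta\in W\alpha$.
\item If $\mathrm{Re}\,\lambda$ is dominant and this condition fails, then $E_\lambda$ and $I_\lambda$ are not isomorphic.
\item The eigenspace $E_\lambda$ is irreducible if and only if $W_\epsilon=W$ and, for all $\alpha$,
\[\pm\lambda_\alpha\notin(\rho_\alpha+2\BN)\cup(\tfrac12m_\alpha+1+2\BN).\]
\end{enumerate}
\end{thm}
\begin{proof}
We have $m^-_{2\beta}=0$, and $m_\beta$ equals $m_\beta^+$ or $m_\beta^-$ according to the sign of $\epsilon(\beta)$. Moreover $n_\beta$ is $1$ if the reflection $s_\beta$ lies in $W_\epsilon$, and $2$ otherwise. The latter happens exactly when $\epsilon(\beta)=-1$ and $2\beta\notin\Sigma$. So (1) follows from Theorems \ref{thm reduction} and \ref{thm explicit}. Part (3) follows from Theorem \ref{thm irr} and Kostant's criterion \cite{Ko}.

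For (2), suppose that $E_{\lambda_0}\simeq I_{\lambda_0}$ with $\mathrm{Re}\,\lambda_0$ dominant. The algebra $U(\fg)^K$ acts by the same character on the $K$-fixed vectors of the contragredients $I_\lambda^\vee$ and $E_\lambda^\vee$: this holds generically, hence everywhere. Let $U_\lambda$ be the specialization of $U(\fg)/U(\fg)\fk$ at this character. By \cite{KR}, the $U_\lambda$ form a bundle with the $K$-types of the spherical principal series. Frames of $K$-fixed vectors give holomorphic families of maps from $U_\lambda^{|Y|}$ to $I_\lambda^\vee$ and to $E_\lambda^\vee$. By \cite{Ko}, $I_{\lambda_0}^\vee$ is generated by its $K$-fixed vectors, and hence so is $E_{\lambda_0}^\vee$. Both maps are thus onto at $\lambda_0$, and they are bijective by a dimension count. We obtain a meromorphic family $I_\lambda\to E_\lambda$ which is holomorphic and bijective at $\lambda_0$. By Lemma \ref{lm schur} it has the form $\CP_\lambda R(\lambda)$, so $\lambda_0$ is not exceptional.
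\end{proof}

For $\SL_n(\BR)/\mathrm{SO}(p,n-p)$ with $0<p<n$, all roots are conjugate and have multiplicity one, and $\lambda_\alpha=(\lambda_i-\lambda_j)/2$. This gives the example in the introduction.

\subsection{Split groups}

Let $G_1$ be the group of real points of a simply connected split semisimple group, and view $X=G_1$ as a symmetric space for $G_1\times G_1$. We write $\lambda=(\nu,-\nu)$, so that $\lambda_\alpha=\langle\nu,\alpha^\vee\rangle$. Each $X_\beta$ is $\SL_2(\BR)$, for which $m_\beta^\pm=1$ and $n_\beta=2$. Theorems \ref{thm reduction} and \ref{thm explicit} give the following.

\begin{cor}
The Poisson transform of $G_1$ has a bijective regularization at $(\nu,-\nu)$ if and only if $\langle\nu,\alpha^\vee\rangle\notin\BZ$ for every root $\alpha$.
\end{cor}

\end{document}
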